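\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\IA}{\operatorname{IA}}
\newcommand{\IN}{\operatorname{IN}}
\newcommand{\CST}{\operatorname{CST}^{\A_m}_{*,*}(G)}
\newcommand{\Chr}{C^{\A_m}_{*,*}(G)}
\newcommand{\Hom}[1]{H^{\A_m}_{#1}(G)}

\title{A short proof of the spanning tree model for chromatic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

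\begin{abstract}
Chromatic homology categorifies the chromatic polynomial in the manner of Khovanov homology. Using algebraic Morse theory, Banerjee, Chakraborty, Das and Paul showed that the chromatic complex over $\A_m=\Z[x]/\langle x^m\rangle$ is chain homotopy equivalent to a complex generated by labeled spanning trees without broken circuits. In this paper we give a short, self-contained proof of their theorem. We find their complex inside the broken circuit quotient of the chromatic complex, as the polynomials that vanish along every internally active edge, and we cancel the rest one edge at a time. The formula for the differential comes from expanding a product. We also reprove their two applications: for a connected graph with $v$ vertices and $b$ blocks the homological span is $v-b$, and a cycle forces torsion of order $m$.
\end{abstract}

\maketitle

\section{Introduction}

Counting the proper colorings of a graph $G$ with $\lambda$ colors leads to the chromatic polynomial $P(G,\lambda)$, which Birkhoff \cite{Bir} introduced with the four color problem in view. Inclusion--exclusion writes it as an alternating sum over all sets of edges. Many terms of this sum cancel, and two classical expansions describe what survives.

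Let $G$ be connected and simple, with a total order on its edges. Removing the least edge from a cycle leaves a \emph{broken circuit}, and a set of edges that contains no broken circuit is called \emph{NBC}. An edge $e$ of a spanning tree $T$ is \emph{live}, or internally active, if it is the least edge of $G$ joining the two components of $T-e$. Otherwise it is \emph{dead}. Whitney's expansion \cite{Whi} runs over NBC sets. Tutte's expansion \cite{Tut} runs over NBC spanning trees and records their numbers of live edges.

Helme-Guizon and Rong \cite{HR1,HR2} lifted the inclusion--exclusion formula to a bigraded complex. Over the algebra $\A_m=\Z[x]/\langle x^m\rangle$ we denote this \emph{chromatic complex} by $\Chr$ and its homology by $\Hom{*,*}$.

Spanning tree models first arose in Khovanov homology, in the work of Wehrli \cite{Weh} and of Champanerkar and Kofman \cite{CK}. Zhuang \cite{Zhu} adapted Wehrli's deletion--contraction argument to chromatic homology with $m=2$ and rational coefficients, obtaining the generators of a model but no formula for its differential. Chandler and Sazdanovi\'c \cite{CS} categorified Whitney's expansion. Building on this, Banerjee, Chakraborty, Das and Paul \cite{BCDP} constructed an integral \emph{spanning tree complex} $\CST$ for every $m$ and computed its differential. A generator is an NBC spanning tree with a label from $\{1,x,\dots,x^{m-1}\}$ on a fixed root and a label from $\{x,\dots,x^{m-1}\}$ on each live edge. The differential is given in Theorem~\ref{thm:diff} below. Their main theorem is the following.

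\begin{theorem}[Spanning tree model {\cite[Theorem 1.1]{BCDP}}]\label{thm:main}
For every $m\ge2$, every edge order and every root, the complexes $\CST$ and $\Chr$ are chain homotopy equivalent, by maps that preserve both gradings. In particular, they have isomorphic homology in each bidegree.
\end{theorem}

Tutte's expansion is recovered by taking Euler characteristics.

\begin{corollary}\label{cor:euler}
If $G$ has $v$ vertices, and $t_i$ of its NBC spanning trees have exactly $i$ live edges, then
\[
P(G,\lambda)=(-1)^{v-1}\lambda\sum_i t_i(1-\lambda)^i .
\]
\end{corollary}

The proof in \cite{BCDP} starts from the theorem of Chandler and Sazdanovi\'c. It shells the broken circuit complex, builds a matching by induction, proves that the matching is acyclic, and applies algebraic Morse theory. The differential is then found by classifying alternating paths.

Our proof needs none of these steps. We view a chain supported on an edge set $S$ as a polynomial with one variable for each component of $S$. Live edges can be defined for every $S$, and enlarging $S$ can only remove live edges. Hence the polynomials that are divisible by $x_u-x_{u'}$ for every live edge $uu'$ form a \emph{subcomplex} of the NBC quotient of the chromatic complex. This subcomplex is the spanning tree complex, so there is no differential to construct. To see that the homology is unchanged, we impose the conditions one edge at a time, and each step discards the cone of an isomorphism. The only outside fact used is that a quasi-isomorphism between bounded complexes of free abelian groups is a chain homotopy equivalence.

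Several ingredients are known. Activities of arbitrary edge sets are due to Gordon and Traldi \cite{GT}, and Lemmas~\ref{lem:toggle} and~\ref{lem:tree} are a form of Crapo's interval decomposition \cite{Cra}. The first step of our proof is Whitney's cancellation, and it reproves the theorem of \cite{CS} for $\A_m$. Quotients of a polynomial ring are used as chain groups by Sto\v si\'c \cite{Sto}. The products of differences in Lemma~\ref{lem:basis} occur as cocycles of trees in \cite[Sections 3 and 4]{HR2}. What we add is the subcomplex and the edge-by-edge reduction to it.

The same description gives quick proofs of two conjectures that were settled in \cite{BCDP}. The first was posed by Sazdanovi\'c and Scofield \cite[Conjecture 43]{SS}, who proved the case $m=2$ and the lower bound in general.

\begin{theorem}[{\cite[Theorem 1.3]{BCDP}}]\label{thm:span}
If $G$ is connected and simple, with $v$ vertices and $b$ blocks, then $\Hom{*,*}$ has homological span $v-b$.
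\end{theorem}

The second is due to Helme-Guizon, Przytycki and Rong \cite[Conjecture 25]{HPR}. We obtain it with torsion of order exactly $m$, and without first reducing to a single block.

\begin{theorem}[cf.\ {\cite[Theorem 1.4]{BCDP}}]\label{thm:torsion}
Let $G$ be any finite graph. Then $\Hom{*,*}$ has torsion if and only if $G$ is loopless and has a cycle of length at least $3$. When this holds, there is an element of order $m$.
\end{theorem}

Section~\ref{sec:background} recalls the chromatic complex and the basic properties of activity. Section~\ref{sec:model} proves Theorem~\ref{thm:main}, computes the differential, and checks that our complex is the one in \cite{BCDP}, generator for generator. Section~\ref{sec:applications} contains the two applications.

\section*{Notation and conventions}

\begin{itemize}
\setlength{\itemsep}{4pt}
\item We fix $m\ge2$. Unless stated otherwise, $G=(V,E)$ is a connected simple graph with $v$ vertices and a root $r\in V$.
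\item The ordered edge set is $E=\{1,\dots,n\}$. A set $S\subseteq E$ is identified with the spanning subgraph $(V,S)$.
\item $S+e$ and $S-e$ denote $S\cup\{e\}$ and $S\setminus\{e\}$. The sets of edges of $S$ larger and smaller than $e$ are $S_{>e}$ and $S_{<e}$.
\item $\IA(T)$ and $\IN(T)$ are the sets of live and dead edges of a spanning tree $T$.
\item Gradings are written as subscripts. Differentials have bidegree $(1,0)$.
\end{itemize}

\section{Background}\label{sec:background}

\subsection{The chromatic complex}

Let $R=\Z[x_u:u\in V]/\langle x_u^m:u\in V\rangle$. For each edge $e=uu'$ put $y_e=x_u-x_{u'}$, with either choice of sign. For $S\subseteq E$ put
\[
R_S=R/\langle y_e:e\in S\rangle .
\]
This ring has one variable for each component of $S$. Its nonzero monomials form a $\Z$-basis. They are the \emph{enhanced states} on $S$, that is, the labelings of the components by $1,x,\dots,x^{m-1}$. The quotient map $\mu_e\colon R_S\to R_{S+e}$ has kernel $y_eR_S$. It multiplies two labels if $e$ joins two components of $S$, and it is the identity otherwise. The chromatic complex is
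\[
\Chr=\bigoplus_{S\subseteq E}R_S,\qquad d|_{R_S}=\sum_{e\notin S}(-1)^{|S_{<e}|}\mu_e .
\]
The homological grading is $|S|$, and the quantum grading is the degree of a polynomial.

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $D=\bigoplus_S D_S$ be a complex in which each $D_S$ is a subquotient of $R_S$ and the differential is induced by $d$. Suppose that, for some edge $e$, the map $\mu_e\colon D_S\to D_{S+e}$ is bijective for every $S$ not containing $e$. Then $D$ is acyclic.
\end{lemma}

\begin{proof}
Let $z$ be a cocycle. Since $\mu_e$ is surjective, we can subtract a coboundary from $z$ so that it is supported on sets not containing $e$. The component of $dz$ at $S+e$ is then $\pm\mu_e(z_S)$. Since $\mu_e$ is injective, $z=0$.
\end{proof}

\subsection{Broken circuits and activity}

For any $S\subseteq E$ define
\begin{align*}
X(S)&=\{e\in E:\text{the ends of $e$ are connected in }S_{>e}\},\\
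L(S)&=\{e\in E:\text{the ends of $e$ are not connected in }S_{>e}\cup E_{<e}\}.
\end{align*}
Thus $S$ is NBC exactly when $X(S)=\emptyset$, and $L(T)=\IA(T)$ for a spanning tree $T$. The \emph{status} of $e$, meaning whether it lies in $X(S)$ and whether it lies in $L(S)$, depends only on $S_{>e}$. It is also clear that
\begin{equation}\label{eq:monotone}
S\subseteq S'\quad\Longrightarrow\quad X(S)\subseteq X(S')\ \text{ and }\ L(S')\subseteq L(S).
\end{equation}

\begin{lemma}\label{lem:toggle}
If $e\in X(S)\cup L(S)$, then adding $e$ to $S$ or removing it from $S$ changes neither $X(S)$ nor $L(S)$.
\end{lemma}

\begin{proof}
We may assume $e\notin S$ and compare $S$ with $S+e$. Only an edge $g<e$ could change its status. Let $H$ be either $S_{>g}$ or $S_{>g}\cup E_{<g}$. We must show that adding $e$ to $H$ does not newly connect the ends of $g$. If $e\in X(S)$, the ends of $e$ are already connected in $H\supseteq S_{>e}$. If $e\in L(S)$, they are not connected in $H+g\subseteq S_{>e}\cup E_{<e}$, so no cycle of $H+g+e$ passes through $e$. In both cases the claim follows.
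\end{proof}

\begin{lemma}\label{lem:tree}
If $S$ is NBC, then $T=S\cup L(S)$ is an NBC spanning tree with $\IA(T)=L(S)$. The NBC sets $S$ with $S\cap L(S)=\emptyset$ are exactly the sets $\IN(T)$ for NBC spanning trees $T$, and $L(\IN(T))=\IA(T)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:toggle} gives $X(T)=\emptyset$ and $L(T)=L(S)\subseteq T$. So $T$ is NBC, and in particular it has no cycle. If $T$ were disconnected, the least edge joining two of its components would lie in $L(T)$ but not in $T$. Hence $T$ is a spanning tree. If $S\cap L(S)=\emptyset$, then $S=\IN(T)$. Conversely, for any NBC spanning tree $T$, removing the live edges one at a time gives $L(\IN(T))=\IA(T)$ by Lemma~\ref{lem:toggle}.
\end{proof}

\section{Spanning tree model for chromatic homology}\label{sec:model}

\subsection{A basis adapted to a tree}

Let $T$ be a spanning tree. For $e\in T$, let $e^-$ be the end of $e$ nearer to the root in $T$, and let $e^+$ be the other end. Given exponents $a_r$ and $a_e$ $(e\in T)$ in $\{0,\dots,m-1\}$, put
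\[
x^a=x_r^{a_r}\prod_{e\in T}x_{e^+}^{a_e},
\qquad
w_a=x_r^{a_r}\prod_{e\in T,\ a_e>0}\bigl(x_{e^+}^{a_e}-x_{e^-}^{a_e}\bigr).
\]

\begin{lemma}\label{lem:basis}
Let $S\subseteq T$. The polynomials $w_a$ with $a_e=0$ for all $e\in S$ form a $\Z$-basis of $R_S$. For each $g\in T$, the ideal $y_gR_S$ is spanned by the basis elements with $a_g>0$.
\end{lemma}

\begin{proof}
The components of $S$ are the vertices of the rooted tree $T/S$. Each component other than the root contains $e^+$ for exactly one $e\in T\setminus S$. So the monomials $x^a$ with $a_e=0$ on $S$ are the standard basis of $R_S$. Give each variable a weight equal to the depth of its component in $T/S$. Then $w_a$ is $x^a$ plus monomials of smaller total weight, so these $w_a$ also form a basis.

The ideal $y_gR_S$ is the kernel of $R_S\to R_{S+g}$. This map kills the basis elements with $a_g>0$, and it carries the others to the basis of $R_{S+g}$.
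\end{proof}

\subsection{The spanning tree complex}

By \eqref{eq:monotone}, the summands $R_S$ with $S$ not NBC form a subcomplex of $\Chr$. Let $N=\bigoplus_{S\text{ NBC}}R_S$ be the quotient complex. For $0\le k\le n$ define
\[
M^k=\bigoplus_{S\text{ NBC}}M^k_S,
\qquad
M^k_S=\bigcap_{e\in L(S),\ e\le k}y_eR_S ,
\]
where an empty intersection means $R_S$. Since $L(S+e)\subseteq L(S)$, these are subcomplexes:
\[
N=M^0\supseteq M^1\supseteq\dots\supseteq M^n .
\]
Lemma~\ref{lem:basis}, applied to the tree $S\cup L(S)$, shows that $M^k_S$ has the basis
\begin{equation}\label{eq:basis}
\{\,w_a:\ a_e=0\text{ for all }e\in S,\quad a_e>0\text{ for all }e\in L(S)\text{ with }e\le k\,\}.
\end{equation}

\begin{definition}
The \emph{spanning tree complex} $\CST$ is the subcomplex $M^n$ of $N$.
\end{definition}

By \eqref{eq:basis} and Lemma~\ref{lem:tree}, $M^n_S$ is zero unless $S=\IN(T)$ for an NBC spanning tree $T$. In that case its basis consists of the $w_a$ with
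\[
0\le a_r\le m-1,\qquad 1\le a_e\le m-1\ \text{ for } e\in\IA(T),\qquad a_e=0\ \text{ for } e\in\IN(T).
\]
We denote this generator by $T[x^a]$. Its bidegree is $(|\IN(T)|,\deg x^a)$. These are the labeled trees of the introduction. Each of these $w_a$ is divisible by the product of the $y_e$ over the live edges, so
\begin{equation}\label{eq:ideal}
\CST=\bigoplus_{T\text{ NBC spanning tree}}\Bigl(\prod_{e\in\IA(T)}y_e\Bigr)R_{\IN(T)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that the projection and the inclusion in
\[
\Chr\longrightarrow N\longleftarrow \CST
\]
are quasi-isomorphisms. Both preserve the gradings. In each quantum degree all three complexes are bounded and free, so the two maps are then chain homotopy equivalences.

\emph{Step 1: the projection.} Let $B^k$ be the sum of the $R_S$ for which $X(S)$ contains an edge $\le k$. By \eqref{eq:monotone} these are subcomplexes. We have $B^0=0$, and $B^n$ is the kernel of the projection. The quotient $B^k/B^{k-1}$ is the sum of the $R_S$ with $\min X(S)=k$. By Lemma~\ref{lem:toggle}, these sets come in pairs $S$, $S+k$. The ends of $k$ are connected in $S$, so $\mu_k\colon R_S\to R_{S+k}$ is the identity. By Lemma~\ref{lem:cancel}, every $B^k/B^{k-1}$ is acyclic, and hence so is $B^n$.

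\emph{Step 2: the inclusion.} The quotient $M^{k-1}/M^k$ is supported on the NBC sets $S$ with $k\in L(S)$. By Lemma~\ref{lem:toggle}, these sets also come in pairs $S$, $S+k$, and the two members of a pair have the same set $L(S)$ and the same tree $S\cup L(S)$. By \eqref{eq:basis}, the summands of $M^{k-1}/M^k$ at $S$ and at $S+k$ both have the basis
\[
\{\,w_a:\ a_e=0\text{ for all }e\in S+k,\quad a_e>0\text{ for all }e\in L(S)\text{ with }e<k\,\}.
\]
So $\mu_k$ is a bijection between them. By Lemma~\ref{lem:cancel}, every $M^{k-1}/M^k$ is acyclic, and hence so is $N/M^n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:euler}]
Take $m=2$ and $\lambda=1+q$. By inclusion--exclusion, the graded Euler characteristic of the chromatic complex is $P(G,\lambda)$. An NBC spanning tree with $i$ live edges contributes $(-1)^{v-1-i}(1+q)q^i$ to that of the spanning tree complex.
\end{proof}

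\subsection{Combinatorial form of the differential}

Fix an NBC spanning tree $T$ and a generator $T[x^a]$, and put $S=\IN(T)$. Expanding $w_a$ gives
\begin{equation}\label{eq:expand}
w_a=\sum_{U\subseteq\IA(T)}(-1)^{|U|}x^{a,U},
\qquad
x^{a,U}=x_r^{a_r}\prod_{g\in U}x_{g^-}^{a_g}\prod_{g\in\IA(T)\setminus U}x_{g^+}^{a_g}.
\end{equation}
Thus $x^{a,U}$ is obtained from $x^a$ by sliding the labels of the edges in $U$ one step toward the root.

Call a nonzero monomial of $R_S$ \emph{admissible} if it involves the variable of every component other than the root component. These are exactly the monomials that index the generators at $T$. Call a non-root vertex $Z$ of $T/S$ a \emph{tip} of $U$ if $U$ contains the edge from $Z$ to its parent but no edge from $Z$ to a child. The non-root variables missing from $x^{a,U}$ are exactly those of the tips. Every nonempty $U$ has a tip, so $x^a$ is the only admissible monomial in $w_a$. Consequently,
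\begin{equation}\label{eq:coords}
\text{\emph{the coordinates of an element of $M^n_S$ are the coefficients of its admissible monomials.}}
\end{equation}

Now let $e\notin T$ be an edge for which $S+e$ is NBC. Since $S+e$ is a forest, the cycle in $T+e$ contains a live edge of $T$. Let $f$ be the largest one, and put $\psi_e(T)=T+e-f$. We set $\psi_e(T)[0]=0$.

\begin{theorem}\label{thm:diff}
The tree $\psi_e(T)$ is NBC, and $\IN(\psi_e(T))=S+e$. The differential of $\CST$ is
\begin{equation}\label{eq:diff}
d\,T[x^a]=\sum_{e}(-1)^{|S_{<e}|}\sum_{U}(-1)^{|U|}\,\psi_e(T)\bigl[\mu_e(x^{a,U})\bigr].
\end{equation}
Here $e$ runs over the edges outside $T$ for which $S+e$ is NBC. The set $U$ runs over the empty set and the nonempty initial segments of the two paths in $T/S$ that lead from the ends of $e$ to the root.
\end{theorem}

\begin{proof}
We have $L(S+e)\subseteq L(S)=\IA(T)$, which is disjoint from $S+e$. By Lemma~\ref{lem:tree}, $S+e=\IN(T')$ for an NBC spanning tree $T'\subseteq T+e$. The cycle in $T+e$ connects the ends of $f$ through edges of $S+e$ and edges smaller than $f$. So $f\notin L(S+e)$, and $T'=\psi_e(T)$.

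The maps $\mu_g$ with $g\in\IA(T)$ kill $w_a$, so only the stated edges $e$ contribute. By \eqref{eq:coords}, it remains to pick out the admissible terms of $\mu_e(w_a)$ in \eqref{eq:expand}. Let $Z_1,Z_2$ be the two components that $e$ joins. A nonzero term $\mu_e(x^{a,U})$ is admissible exactly when every tip of $U$ is $Z_1$ or $Z_2$, and these are not both tips. This says that $U$ is empty or has a single tip $Z_i$. The sets whose only tip is $Z_i$ are the nonempty initial segments of the path from $Z_i$ to the root.
\end{proof}

When $m=2$, each tree carries two generators: $T^+$ with $a_r=0$, and $T^-$ with $a_r=1$. Since $x^2=0$, a term of \eqref{eq:diff} survives only if $a_r=0$ and $U$ is a whole path to the root, possibly of length zero. This gives the formula of \cite[Section 3.4]{BCDP}.

\begin{corollary}
For $m=2$ we have $dT^-=0$ and
\[
dT^+=\sum_e(-1)^{|S_{<e}|}\bigl((-1)^{\ell_1(e)}+(-1)^{\ell_2(e)}\bigr)\,\psi_e(T)^- ,
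\]
where $e$ is as in Theorem~\ref{thm:diff}, and $\ell_1(e),\ell_2(e)$ count the live edges on the paths in $T$ from the ends of $e$ to the root.
\end{corollary}

In \cite{BCDP}, the spanning tree complex is defined as the Morse complex of an acyclic matching on the monomial basis of $N$. By construction, that matching has the two properties listed below. The next proposition is not needed for any of our proofs. It confirms that the two definitions give the same complex.

\begin{proposition}
Consider an acyclic matching on the monomial basis of $N$ such that
\begin{enumerate}
\item each matched pair is supported in one interval $\{S:\IN(T)\subseteq S\subseteq T\}$, where $T$ is an NBC spanning tree;
\item the critical states are the admissible monomials on the sets $\IN(T)$.
\end{enumerate}
Then sending the critical state $x^a$ on $\IN(T)$ to $T[x^a]$ is an isomorphism from its Morse complex to $\CST$.
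\end{proposition}

\begin{proof}
For a critical state $c$, consider the paths from $c$ that go alternately up along a term of $d$ and down along a matched pair, and that end in the degree of $c$. Let $\Phi(c)$ be the weighted sum of their endpoints, the trivial path contributing $c$. Algebraic Morse theory \cite{JW,Sko} shows that $\Phi$ is a chain map from the Morse complex to $N$.

The intervals in (1) are disjoint, because Lemma~\ref{lem:toggle} gives $S\cup L(S)=T$ throughout the interval of $T$. Let $c=x^a$ lie on $S=\IN(T)$. A step up along $e\notin T$ reaches $\IN(\psi_e(T))$, the bottom of an interval, from which no step leads down. A step up along a live edge can only be followed by a step down to $S$. Hence $\Phi(c)$ lies in $R_S$, and it equals $c$ plus a combination of non-admissible monomials.

Since $\Phi$ is a chain map, $d\Phi(c)$ is therefore supported on the bottoms of intervals. So $\mu_g\Phi(c)=0$ for every $g\in\IA(T)$, which means that $\Phi(c)\in M^n_S$. By \eqref{eq:coords}, $\Phi(c)=T[x^a]$.
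\end{proof}

\subsection{A computation}

\begin{example}
Let $G$ be a triangle, with edges $1$ and $2$ at the root. Its NBC spanning trees are $\{1,2\}$, with both edges live, and $\{1,3\}$, with only the edge $1$ live. By \eqref{eq:ideal}, the spanning tree complex is
\[
y_1y_2R\xrightarrow{\ \mu_3\ }y_1R_{\{3\}} .
\]
The image is $y_1^2R_{\{3\}}$. Modulo $y_1^2$ and $x_r^m$, the relation $(x_r\pm y_1)^m=0$ becomes $mx_r^{m-1}y_1=0$. Hence $\Hom{1,j}$ is $\Z$ for $1\le j\le m-1$, is $\Z/m$ for $j=m$, and vanishes otherwise. For $m=3$ this agrees with \cite[Section 4]{HR2}.
\end{example}

\section{Applications}\label{sec:applications}

\subsection{Homological span of chromatic homology}

A \emph{block} of $G$ is a bridge or a maximal $2$-connected subgraph. The \emph{homological span} is $i_{\max}-i_{\min}+1$, where $i_{\min}$ and $i_{\max}$ are the least and greatest homological degrees with nonzero homology.

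We use a theorem of Whitehead and Zhao \cite{WZ}: for a connected simple graph with $b$ blocks, $1$ is a root of $P(G,\lambda)$ of multiplicity exactly $b$. By Corollary~\ref{cor:euler}, the least number of live edges in an NBC spanning tree is therefore $b$.

\begin{proof}[Proof of Theorem~\ref{thm:span}]
The monomial $\prod_u x_u^{m-1}\in R_\emptyset$ is a nonzero cocycle, so $i_{\min}=0$. A tree with $i$ live edges gives generators in homological degree $v-1-i$, and their least quantum degree is $i$. So $\CST$ vanishes above homological degree $v-1-b$. It is nonzero in bidegree $(v-1-b,b)$ and zero in bidegree $(v-2-b,b)$. Hence $i_{\max}=v-1-b$.
\end{proof}

\subsection{Existence of $m$-torsion}

We imitate the triangle in the top homological degree.

\begin{proposition}\label{prop:torsion}
If $G$ is connected and simple, has $b$ blocks, and is not a tree, then $\Hom{v-b-1,\,m+b-1}$ contains an element of order $m$.
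\end{proposition}

\begin{proof}
Let $K$ consist of the least edge of each block, and put $y_K=\prod_{e\in K}y_e$. An edge of $K$ is the least edge of every cycle through it, so $K\subseteq L(S)$ for every NBC set $S$.

\emph{Choice of trees.} Let $S'$ be the set of dead edges of an NBC spanning tree with $b$ live edges. Then $L(S')=K$ and $|S'|=v-b-1$. This number is positive, since some block has at least three vertices. Put $e_0=\min S'$ and $S=S'-e_0$. Every edge $\ge e_0$ has the same status for $S$ as for $S'$. So $S=\IN(T)$ for an NBC spanning tree $T$ with $e_0\notin T$, and $\IA(T)=K+f$ for an edge $f<e_0$. Let $g\in K$ be the least edge of the block containing $f$.

Let $e\notin T$ be such that $S+e$ is NBC. The tree $\psi_e(T)$ contains $K$, so it equals $T+e-f$. The cycle in $T+e$ thus passes through $f$ and lies in its block. Its only possible live edges are $f$ and $g$. Summing the differences of the variables around this cycle gives
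\[
y_f=c_e\,y_g\quad\text{in }R_{S+e},
\]
with $c_e=\pm1$ if $g$ lies on the cycle and $c_e=0$ otherwise. We have $c_{e_0}=\pm1$, since otherwise deleting $f$ from the cycle would leave a broken circuit in $S'$.

\emph{A class killed by $m$.} Let $s,t$ be the ends of $g$, and put
\[
h=mx_s^{m-1}-\sum_{i=0}^{m-1}x_s^ix_t^{m-1-i}.
\]
This polynomial vanishes at $x_s=x_t$, so it is a multiple of $y_g$. Also $hy_g=mx_s^{m-1}y_g$, because $x_s^m=x_t^m=0$. Therefore $\omega=h\,y_f\prod_{e\in K-g}y_e$ lies in $M^n_S$, and
\[
\mu_e(\omega)=c_e\,m\,x_s^{m-1}y_K
\]
for every edge $e$ as above. So $d\omega=mz$, where $z\in\CST$ has bidegree $(v-b-1,\,m+b-1)$ and its component at $S'$ is $\pm x_s^{m-1}y_K$. As $z$ lies in the top degree, it is a cocycle.

\emph{The order is exactly $m$.} Since $K$ is a spanning tree of $G/S'$, the elements $x_s$ and $y_e$ $(e\in K)$ are coordinates on the polynomial ring with one variable for each component of $S'$. Modulo $m$, the derivative of an $m$th power is zero. So applying $\prod_{e\in K}\partial/\partial y_e$ and then setting all $y_e=0$ defines an additive map
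\[
\theta\colon R_{S'}\longrightarrow(\Z/m)[x_s]/\langle x_s^m\rangle .
\]
It kills $J^{b+1}$, where $J=\langle y_e:e\in K\rangle$. Every $y_e$ with $e\in E$ lies in $J$, and a tree in homological degree $v-b-2$ has $b+1$ live edges. By \eqref{eq:ideal}, the component at $S'$ of every coboundary of $\CST$ thus lies in $J^{b+1}$. On the other hand, $\theta(x_s^{m-1}y_K)=x_s^{m-1}$ has order $m$. So the class of $z$ has order $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
A loop makes the homology vanish, and replacing parallel edges by a single edge does not change it \cite[Corollary 3.2]{HR2}. So we may assume that $G$ is simple. Its chromatic complex is the tensor product of those of its components. If every component is a tree, then by Theorem~\ref{thm:main} each factor is homotopy equivalent to a free group in degree $0$, and there is no torsion. Otherwise, Proposition~\ref{prop:torsion} gives a class of order $m$ for one component. The homology of every other component is nonzero and free in degree $0$. The K\"unneth formula then gives a class of order $m$ for $G$.
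\end{proof}

\end{document}
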